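# Noncommutative measurable spaces without topological models

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Kuratowski's theorem, every Borel subset of a compact metrizable space is Borel isomorphic to a zero-dimensional compact metrizable space. Fritz and Lorenzin have proposed Pedersen–Baire envelopes of $C^*$-algebras as noncommutative measurable spaces. We show that Kuratowski's theorem fails for them: a measurable part of the envelope of a separable $C^*$-algebra need not have the representation theory of any separable $C^*$-algebra.

The obstruction is a general compactness theorem. The factors generated by a given Kazhdan group that occur in the representation theory of a separable $C^*$-algebra form a $\sigma$-compact set. This also implies that no separable exact $C^*$-algebra contains all the others as ranges of conditional expectations.

On the positive side, we show that the measurable parts of separable envelopes are exactly the countably presented monotone $\sigma$-complete $C^*$-algebras. Finally, we answer a question of Fritz and Lorenzin by constructing a compact Hausdorff space that is not Baire isomorphic to any Stone space.

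## 1. Introduction

#### Motivation

Standard Borel spaces have two very different descriptions. Topologically, they are the measurable spaces underlying compact metrizable spaces. Algebraically, they correspond to the Boolean $\sigma$-algebras with countably many generators and relations [Che]. The first description gives access to compactness arguments, while the second gives closure under measurable subsets and countable limits. That the two agree is Kuratowski's isomorphism theorem, which also allows the compact topology to be zero-dimensional.

Fritz and Lorenzin [FL] have asked what a noncommutative measurable space should be. They work with monotone $\sigma$-complete $C^*$-algebras, or *$\sigma C^*$-algebras*. Their tentative answer follows the topological description: a noncommutative measurable space is the Pedersen–Baire envelope $\mathcal A^\infty$ of a $C^*$-algebra $\mathcal A$, and separable $\mathcal A$ correspond to standard Borel spaces.

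A measurable subset of such a space is a central projection $z\in\mathcal A^\infty$, with algebra of observables $z\mathcal A^\infty$. For the theory to be closed under taking measurable subsets, $z\mathcal A^\infty$ should again come from a $C^*$-algebra. Some latitude is needed here. For example, $\mathcal B(\ell^2)$ is of this form, but it comes from the nonunital algebra of compact operators. We therefore ask only for a ***topological model***: a separable $C^*$-algebra, unital or not, with the same category of representations.

We address two problems.

1. Does every measurable subset of a separable envelope have a topological model? If not, which $\sigma C^*$-algebras are these subsets?
2. Does every Baire measurable space come from a Stone space?

The first tests the proposal of [FL], and the second is left open in the introduction of that paper.

#### Related work

Loregian and Lorenzin [LL] have recently shown that $\sigma C^*$-algebras form a locally $\aleph_1$-presentable category with a tensor product. In the commutative nonmetrizable setting, Pytkeev [Pyt] found an absolute Baire space that is not Baire isomorphic to a compact one. Chigogidze [Chi] proved that Baire isomorphisms of the first level preserve the dimension of compact spaces. Our solution of the second problem concerns arbitrary Baire isomorphisms, and uses a closing-off argument like the one behind his spectral theorem. An analogue of the first problem for countable Borel equivalence relations is posed in [FKSV].

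Playing property (T) against separability is an idea of Connes [Con]. Ozawa [Oz04] used it to show that there is no separable universal $\mathrm{II}_1$ factor. That property (T) makes sets of extreme points closed is due to Glasner and Weiss [GW] for invariant measures, and to Levit, Slutsky and Vigdorovich [LSV] for traces. Lupini [Lup] has recently used property (T) to distinguish the Borel spectra of separable $C^*$-algebras from one another. Our compactness theorem gives a restriction satisfied by all separable $C^*$-algebras.

Our groups are built with the sparse-sequence device from the embedding theorems of Hall and of Neumann and Neumann [NN]. Mimura [Mim] has previously combined this device with Osajda's non-exact groups [Osa] and with limits of marked groups.

#### Overview

Our main result answers the first question in the negative.

**Theorem A** (Theorem 4.3.3). *There are a separable $C^*$-algebra $\mathcal A$ and a central projection $z\in\mathcal A^\infty$ such that $\mathcal M=z\mathcal A^\infty$ has no topological model. The same holds for $\mathcal M\oplus\mathcal B^\infty$ whenever $\mathcal B$ is separable and exact. Moreover, $\mathcal M$ is not isomorphic to the envelope of any $C^*$-algebra, separable or not.*

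Thus the failure cannot be repaired by dropping units, by stabilizing, or by adding any nuclear space.

The reason is that representation theory remembers some compactness. We say that a von Neumann algebra *occurs* in a $C^*$-algebra if it is the range of a normal conditional expectation on the commutant of a representation. For a trace $\tau$ on a group $\Gamma$, let $L_\tau(\Gamma)$ be the von Neumann algebra of its GNS representation.

**Theorem B** (Theorem 3.2.1 and Corollary 3.2.2). *Let $\Gamma$ have property (T) and let $\mathcal C$ be a separable $C^*$-algebra. Then the traces $\tau$ for which $L_\tau(\Gamma)$ is a factor occurring in $\mathcal C$ form a $\sigma$-compact set.*

We construct a family of exact quotients of one Kazhdan group such that every $\sigma$-compact family containing it has a non-exact member. Countably many measurable relations isolate the exact quotients, but no separable $C^*$-algebra can do so.

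This has a consequence that does not mention measurable structure. Kirchberg showed that every separable exact $C^*$-algebra embeds into $\mathcal O_2$, and that the unital nuclear ones embed as ranges of conditional expectations [Kir]. The latter statement has no analogue for exact algebras.

**Corollary C** (Corollary 4.2.4). *No separable exact $C^*$-algebra contains every separable exact $C^*$-algebra as the range of a conditional expectation.*

By Theorem A, the category of separable envelopes has to be enlarged. The required enlargement is given by the algebraic description of standard Borel spaces.

**Theorem D** (Theorem 2.2.2 and Corollary 2.2.3). *The direct summands of separable envelopes are exactly the countably presented $\sigma C^*$-algebras. With $\sigma$-normal completely positive unital maps as morphisms, they form the idempotent completion of the category of separable envelopes.*

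The second problem also has a negative answer.

**Theorem E** (Theorem 5.2.1). *There is a compact Hausdorff space that is not Baire isomorphic to any Stone space.*

#### Structure of the paper

Section 2 treats countably presented $\sigma C^*$-algebras. Section 3 proves the compactness theorem, and Section 4 uses it to prove Theorem A and Corollary C. Section 5 proves Theorem E and can be read independently.

#### Preliminaries

We assume familiarity with von Neumann algebras, and refer to [BO] for exactness, crossed products and property (T). The deeper results that we use are stated as Facts where they are needed. Apart from ideals and stabilizations, $C^*$-algebras are unital unless stated otherwise. Groups are countable and discrete, and $0\in\mathbb N$.

## 2. Countably presented $\sigma C^*$-algebras

### 2.1. Basic definitions

We follow the terminology of [FL]. A ***$\sigma C^*$-algebra*** is a $C^*$-algebra in which every bounded increasing sequence of self-adjoint elements has a supremum. A positive map is ***$\sigma$-normal*** if it preserves these suprema. The $\sigma$-normal $*$-homomorphisms, representations and completely positive unital (cpu) maps are called ***$\sigma$-homomorphisms***, ***$\sigma$-representations*** and ***$\sigma$-cpu maps***.

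A $*$-subspace is ***$\sigma$-closed*** if it is closed under these suprema, and a ***$\sigma$-ideal*** is a $\sigma$-closed, norm-closed, two-sided ideal. A subalgebra is ***$\sigma$-generating*** if its $\sigma$-closure is the whole algebra. Two $\sigma$-normal maps that agree on a $\sigma$-generating subalgebra are equal.

The ***Pedersen–Baire envelope*** $\mathcal A^\infty$ is the $\sigma$-closure of $\mathcal A$ in $\mathcal A^{**}$. We call it a ***separable envelope*** if $\mathcal A$ is separable.

**Fact 2.1.1** ([Wri], [FL, Section 3.3]). *The envelope $\mathcal A^\infty$ is a $\sigma C^*$-algebra. Every $*$-homomorphism (respectively cpu map) from $\mathcal A$ to a $\sigma C^*$-algebra extends uniquely to a $\sigma$-homomorphism (respectively $\sigma$-cpu map) on $\mathcal A^\infty$. For compact Hausdorff $X$, the envelope of $C(X)$ is the algebra $\mathscr L^\infty(X)$ of bounded Baire functions.*

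We use the same letter for a representation of $\mathcal A$ and for its normal extension to $\mathcal A^{**}$. If $z\in\mathcal A^\infty$ is a central projection, then Fact 2.1.1 identifies the $\sigma$-representations of $z\mathcal A^\infty$ with the representations $\pi$ of $\mathcal A$ satisfying $\pi(z)=1$. This identification does not change commutants.

Fact 2.1.1 also shows that $C^*(F_\infty)^\infty$, where $F_\infty$ is the free group of countably infinite rank, is the free $\sigma C^*$-algebra on a sequence of unitaries.

**Definition 2.1.2.** A $\sigma C^*$-algebra is ***countably presented*** if it is isomorphic to the quotient of $C^*(F_\infty)^\infty$ by the $\sigma$-ideal generated by a countable set.

### 2.2. Summands and retracts of envelopes

**Lemma 2.2.1.** *Let $\mathcal A$ be separable and let $S\subseteq\mathcal A^\infty$ be countable. Then the $\sigma$-ideal generated by $S$ is $e\mathcal A^\infty$ for a central projection $e\in\mathcal A^\infty$. Moreover, $e$ is the smallest central projection of $\mathcal A^{**}$ with $ex=x$ for all $x\in S$.*

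*Proof.* Let $\mathcal J$ be the closed ideal generated by $S$ in the separable algebra $C^*(\mathcal A,S)$. Choose a strictly positive contraction $h\in\mathcal J$, and put $e=\sup_n h^{1/n}\in\mathcal A^\infty$. This is the unit of the weak closure of $\mathcal J$, which is the weakly closed ideal of $\mathcal A^{**}$ generated by $S$. The second claim follows. The $\sigma$-ideal $e\mathcal A^\infty$ contains $S$, and every $\sigma$-ideal containing $S$ contains $\mathcal J$ and hence $e$. ∎

**Theorem 2.2.2.** *For a nonzero $\sigma C^*$-algebra $\mathcal M$, the following are equivalent.*

1. *$\mathcal M$ is countably presented.*
2. *$\mathcal M\cong z\mathcal A^\infty$ for a separable $\mathcal A$ and a central projection $z\in\mathcal A^\infty$.*
3. *There are a separable $\mathcal A$ and $\sigma$-cpu maps $i\colon\mathcal M\to\mathcal A^\infty$ and $r\colon\mathcal A^\infty\to\mathcal M$ with $ri=\mathrm{id}$.*

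*Proof.* Lemma 2.2.1 gives (1)⇒(2). For the converse, write $\mathcal A=C^*(F_\infty)/\mathcal J$, and apply the lemma to a countable dense subset of $\mathcal J$. The resulting summand $(1-e)C^*(F_\infty)^\infty$ has the universal property of $\mathcal A^\infty$, so the two are isomorphic. Hence $z\mathcal A^\infty$ is also a direct summand of $C^*(F_\infty)^\infty$, and is obtained from it by imposing a single relation.

For (2)⇒(3), choose a normal state $\phi$ on $\mathcal A^{**}$ with $\phi(z)=1$. Then take $i(x)=x+\phi(x)(1-z)$ and $r(y)=zy$.

For (3)⇒(2), let $\mathcal B\subseteq\mathcal M$ be the separable $C^*$-algebra generated by $r(\mathcal A)$. Let $q\colon\mathcal B^\infty\to\mathcal M$ be the $\sigma$-homomorphism extending the inclusion, and let $r'\colon\mathcal A^\infty\to\mathcal B^\infty$ be the $\sigma$-cpu map extending $r|_{\mathcal A}\colon\mathcal A\to\mathcal B$. Then $qr'=r$, because this holds on $\mathcal A$. So $s=r'i$ satisfies $qs=\mathrm{id}$.

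Apply Lemma 2.2.1 to the elements $sq(b)-b\in\ker q$, with $b$ ranging over a countable dense subset of $\mathcal B$. We obtain a central projection $e\in\ker q$ such that
$$(1-e)\,sq(x)=(1-e)\,x$$
for all $x\in\mathcal B$. Both sides are $\sigma$-normal in $x$, so the equation holds on all of $\mathcal B^\infty$. It follows that $\ker q=e\mathcal B^\infty$. Since $q$ is surjective, $\mathcal M\cong(1-e)\mathcal B^\infty$. ∎

**Corollary 2.2.3.** *With $\sigma$-cpu maps as morphisms, the countably presented $\sigma C^*$-algebras form the idempotent completion of the category of separable envelopes. The commutative ones are the algebras $\mathscr L^\infty(Y)$ with $Y$ standard Borel.*

*Proof.* Every object is a retract of a separable envelope by Theorem 2.2.2. Let $\theta$ be a $\sigma$-cpu idempotent on a countably presented $\mathcal M$. By Choi and Effros [CE], its range is a $C^*$-algebra with the product $(x,y)\mapsto\theta(xy)$ and the inherited matrix order. The range is $\sigma$-closed in $\mathcal M$, being the fixed space of $\theta$. So it is a $\sigma C^*$-algebra through which $\theta$ splits by $\sigma$-cpu maps, and it is countably presented by Theorem 2.2.2.

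If $\mathcal M$ is commutative, then the algebra $\mathcal B$ in the proof above is $C(X)$ for a compact metrizable $X$. Hence $\mathcal M\cong\mathscr L^\infty(Y)$ for a Borel set $Y\subseteq X$. The converse is an instance of (2)⇒(1). ∎

In the commutative case the completion adds nothing, in agreement with the splitting of idempotent Markov kernels on standard Borel spaces [FGLPS]. The following observation shows that nonseparable $C^*$-algebras cannot help in realizing countably presented algebras as envelopes.

**Lemma 2.2.4.** *If $\mathcal C^\infty$ is countably presented, then $\mathcal C$ is separable.*

*Proof.* The union of the algebras $\mathcal C_0^{**}\subseteq\mathcal C^{**}$, over all separable subalgebras $\mathcal C_0\subseteq\mathcal C$, is $\sigma$-closed. It therefore contains $\mathcal C^\infty$. By Theorem 2.2.2, $\mathcal C^\infty\cong z\mathcal A^\infty$ is $\sigma$-generated by a separable subalgebra, namely $z\mathcal A$. So a single $\mathcal C_0^{**}$ contains $\mathcal C^\infty$. The Hahn–Banach theorem now gives $\mathcal C=\mathcal C\cap\mathcal C_0^{**}=\mathcal C_0$. ∎

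## 3. Compactness in representation theory

### 3.1. Topological models and an invariant

**Definition 3.1.1.** A ***topological model*** of a $\sigma C^*$-algebra $\mathcal M$ is a separable, possibly nonunital $C^*$-algebra $\mathcal C$ whose category of nondegenerate representations is equivalent to the category of $\sigma$-representations of $\mathcal M$. The morphisms are the bounded intertwiners, and the equivalence is required to be linear and to preserve adjoints.

For example, a separable $\mathcal A$ is a topological model of $\mathcal A^\infty$, and so is its stabilization.

**Definition 3.1.2.** A nonzero von Neumann algebra $P$ ***occurs*** in a possibly nonunital $C^*$-algebra $\mathcal C$ if there is a nondegenerate representation $\pi$ of $\mathcal C$ such that $P$ is isomorphic to a unital von Neumann subalgebra of $\pi(\mathcal C)'$ which is the range of a normal conditional expectation. We say that $P$ ***occurs measurably*** in a $\sigma C^*$-algebra if the same holds for some $\sigma$-representation.

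Commutants are the endomorphism algebras of the representation category. So if $\mathcal C$ is a topological model of $\mathcal M$, then $P$ occurs in $\mathcal C$ if and only if it occurs measurably in $\mathcal M$.

A ***trace*** on a group $\Gamma$ is a conjugation-invariant positive definite function $\tau$ with $\tau(1)=1$. The traces form a compact metrizable space $\operatorname{Tr}(\Gamma)$ under pointwise convergence. The GNS representation $\gamma\mapsto u_\gamma$ of $\tau$ generates a von Neumann algebra $L_\tau(\Gamma)$, on which $\tau$ is a faithful normal tracial state. If $\tau$ is the indicator function of a normal subgroup $N$, then $L_\tau(\Gamma)$ is the group von Neumann algebra $L(\Gamma/N)$.

**Fact 3.1.3.** *Let $W$ be a von Neumann algebra.*

1. *[Haa] In the standard form of $W$, with conjugation $J$, every normal state $\omega$ is represented by a unique vector $\zeta_\omega$ in the positive cone. We have $\|\zeta_\omega-\zeta_{\omega'}\|^2\le\|\omega-\omega'\|$, and $uJuJ\zeta_\omega=\zeta_{\omega(u^*\,\cdot\,u)}$ for every unitary $u\in W$.*
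2. *[Tak] Every unital von Neumann subalgebra of the centralizer of a faithful normal state on $W$ is the range of a normal conditional expectation on $W$.*

### 3.2. The compactness theorem

**Theorem 3.2.1** (Compactness). *Let $\Gamma$ have property (T), and let $\mathcal C$ be a separable, possibly nonunital $C^*$-algebra. Then there is a $\sigma$-compact set $T\subseteq\operatorname{Tr}(\Gamma)$ such that:*

1. *If $L_\tau(\Gamma)$ occurs in $\mathcal C$, then $\tau\in T$.*
2. *If $\tau\in T$, then some nonzero direct summand of $L_\tau(\Gamma)$ occurs in $\mathcal C$.*

The idea is that an occurrence can be witnessed approximately by finitely many elements of a countable set. Having a given witness is a closed condition, and property (T) turns an approximate occurrence back into a genuine one.

*Proof.* Choose a nonempty finite set $S\subseteq\Gamma$ and $\kappa\in(0,1]$ as follows: any unitary representation with a unit vector moved by less than $\kappa$ by every $s\in S$ has a nonzero invariant vector. Put $\delta=\kappa^2/4$. Let $\mathcal D=\mathcal C\otimes\mathcal K(\ell^2)$, let $\widetilde{\mathcal D}$ be its unitization, and let $D_0$ be a countable dense subset of the unit ball of $\mathcal D$.

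For $c=(c_s)\in D_0^S$, let $T_c$ be the set of traces $\tau$ for which there are commuting representations $\alpha$ of $\widetilde{\mathcal D}$ and $\rho$ of $\Gamma$, and a unit vector $\xi$, such that $\tau(\gamma)=\langle\rho(\gamma)\xi,\xi\rangle$ and
$$\operatorname{Re}\langle\alpha(c_s)\rho(s)\xi,\xi\rangle\ \ge\ 1-\delta^2/2\qquad\text{for all }s\in S.\tag{$*$}$$
Condition $(*)$ defines a weak-$*$ closed set of states on $\widetilde{\mathcal D}\otimes_{\max}C^*(\Gamma)$. The set $T_c$ is the intersection of $\operatorname{Tr}(\Gamma)$ with the image of this set under restriction to $\Gamma$, so it is compact. Let $T$ be the union of the countably many sets $T_c$.

*Proof of (1).* Suppose that $L_\tau(\Gamma)\subseteq W=\pi(\mathcal C)'$ with normal conditional expectation $E$, where $\pi$ acts on $\mathcal H$. The normal state $\omega=\tau E$ is invariant under conjugation by every $u_\gamma$. Choose a unit vector $\xi\in\mathcal H\otimes\ell^2$ with $\omega(x)=\langle(x\otimes1)\xi,\xi\rangle$. Put $\alpha=\pi\otimes\mathrm{id}$ and $\rho(\gamma)=u_\gamma\otimes1$, so that $\alpha(\mathcal D)'=W\otimes1$.

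By invariance of $\omega$, the vectors $\rho(s)\xi$ and $\xi$ induce the same state on $\alpha(\mathcal D)'$. So the assignment $x\rho(s)\xi\mapsto x\xi$, for $x\in\alpha(\mathcal D)'$, extends to a partial isometry in $\alpha(\mathcal D)''$. By Kaplansky's density theorem, there is $c_s\in D_0$ with $\|\alpha(c_s)\rho(s)\xi-\xi\|\le\delta^2/2$. Hence $\tau\in T_c$.

*Proof of (2).* Let $(\alpha,\rho,\xi)$ witness $\tau\in T_c$. We may assume that $\xi$ is cyclic for the two representations together. The projection onto the closed span of $\rho(\Gamma)\xi$ then has central support $1$ in $\rho(\Gamma)'$, because $\alpha(\widetilde{\mathcal D})\subseteq\rho(\Gamma)'$. Therefore $\rho$ extends to a normal representation of $L_\tau(\Gamma)$.

Now restrict $\alpha$ and $\rho$ to the essential subspace of $\alpha(\mathcal D)$, and replace $\xi$ by its normalized projection onto that subspace. Projecting does not change the left side of $(*)$, which is positive, and normalizing does not decrease it. So $(*)$ still holds. Every nondegenerate representation of $\mathcal D$ has the form $\pi\otimes\mathrm{id}$. Hence $W=\alpha(\mathcal D)'$ is isomorphic to $\pi(\mathcal C)'$ for a nondegenerate representation $\pi$ of $\mathcal C$. We still have a normal unital homomorphism $\rho\colon L_\tau(\Gamma)\to W$.

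Let $\omega$ be the vector state of $\xi$ on $W$. Fix $s\in S$, and write $a=\alpha(c_s)$ and $\eta=\rho(s)\xi$. Since $a$ is a contraction, $(*)$ gives
$$\|a\eta-\xi\|\le\delta\qquad\text{and}\qquad\|\eta-a^*\xi\|\le\delta.$$
Every contraction $x\in W$ commutes with $a$, so
$$|\langle x\eta,\eta\rangle-\langle x\xi,\xi\rangle|\le|\langle x\eta,\eta-a^*\xi\rangle|+|\langle x(a\eta-\xi),\xi\rangle|\le2\delta.$$
This says that $\|\omega(\rho(s)^*\,\cdot\,\rho(s))-\omega\|\le2\delta$.

Consider the unitary representation $U_\gamma=\rho(\gamma)J\rho(\gamma)J$ on the standard form of $W$. By Fact 3.1.3(1),
$$\|U_s\zeta_\omega-\zeta_\omega\|^2\le2\delta<\kappa^2\qquad\text{for all }s\in S.$$
So $U$ has an invariant unit vector. Its vector state $\omega'$ is a normal state on $W$ that is invariant under conjugation by $\rho(\Gamma)$.

The support $p\in W$ of $\omega'$ therefore commutes with $\rho(\Gamma)$. The image $P$ of the normal homomorphism $x\mapsto p\rho(x)$ is isomorphic to a nonzero direct summand of $L_\tau(\Gamma)$. It lies in the centralizer of the faithful normal state $\omega'$ on $pWp$. By Fact 3.1.3(2), there is a normal conditional expectation from $pWp$ onto $P$. Since $pWp$ is the commutant of a subrepresentation of $\pi$, the algebra $P$ occurs in $\mathcal C$. ∎

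**Corollary 3.2.2.** *In the situation of Theorem 3.2.1, the traces $\tau$ for which $L_\tau(\Gamma)$ is a factor occurring in $\mathcal C$ form a $\sigma$-compact set.*

*Proof.* This set is the intersection of $T$ with the set of extreme points of $\operatorname{Tr}(\Gamma)$. The latter is closed for groups with property (T) [LSV, Corollary 1.6]. ∎

## 4. A measurable space without a topological model

### 4.1. A family of Kazhdan groups

Let $R=\mathbb F_2\langle t,t^{-1},a,b\rangle$ be the free unital $\mathbb F_2$-algebra on an invertible element $t$ and two further elements $a$ and $b$. Let $I$ be the ideal generated by $a$ and $b$, so that $R=I\oplus\mathbb F_2[t^{\pm1}]$ as a vector space.

The two-sided ideals of $R$ contained in $I$ form a closed subspace $\mathscr X$ of $\{0,1\}^R$. Let $\mathscr X_0\subseteq\mathscr X$ consist of those $J$ for which the nonunital ring $I/J$ is ***locally finite***, meaning that every finite subset generates a finite subring.

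**Lemma 4.1.1.** *Let $G$ be a finitely generated residually finite group. Then every $\sigma$-compact subset of $\mathscr X$ containing $\mathscr X_0$ contains an ideal $J$ such that $G$ embeds into the group of units of $R/J$.*

*Proof.* Let $g_1,\dots,g_m$ generate $G$ as a monoid, and put $g_0=1$. Let $(G_n)$ be finite quotients of $G$ whose kernels decrease to the trivial group. Fix a bijection $k\colon\mathbb N\times\{0,\dots,m\}\to\mathbb N\setminus\{0\}$.

We first associate an ideal $J_f\in\mathscr X_0$ to every $f\in\mathbb N^{\mathbb N}$. The group $L=\bigoplus_jG_{f(j)}$ is locally finite, so the ring $B=M_2(\mathbb F_2[L])$ is locally finite. Let $g_{j,i}$ be the image of $g_i$ in the $j$-th summand of $L$. Define elements of $B$, all of square zero, by
$$x_0=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad x_{k(j,i)}=\begin{pmatrix}0&g_{j,i}\\0&0\end{pmatrix}.$$

Consider the ring of $\mathbb Z\times\mathbb Z$ matrices over $B$ with finitely many nonzero diagonals. The matrices with finitely many nonzero entries form a locally finite ideal $F$ in it. Define a homomorphism $\phi_f$ from $R$ to this ring as follows:

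- $\phi_f(t)$ is the shift that takes position $n$ to position $n+1$;
- $\phi_f(a)$ is diagonal, with entry $x_l$ at position $2^l$ for each $l\in\mathbb N$, and $0$ elsewhere;
- $\phi_f(b)$ is diagonal, with entry $1$ at position $0$, and $0$ elsewhere.

We have $\phi_f(b)\in F$ and $\phi_f(a^2)=0$. For $n\ne0$ we also have $\phi_f(at^na)\in F$, since $n$ is a difference of two powers of $2$ in at most one way. Thus $\phi_f(I^2)\subseteq F$.

Given finitely many elements of $\phi_f(I)$, their products of length $2$ and $3$ therefore generate a finite subring, and this subring contains all longer products. So $\phi_f(I)$ is locally finite, and $J_f=I\cap\ker\phi_f$ belongs to $\mathscr X_0$.

Next, consider the following elements of $R$, which do not depend on $f$:
$$y_l=b\,t^{-2^l}a\,t^{2^l}b,\qquad r_{j,i}=1+\big(y_{k(j,i)}-y_{k(j,0)}\big)\,y_0.$$
The only nonzero entry of $\phi_f(y_l)$ is $x_l$, at position $(0,0)$. Hence $\phi_f(r_{j,i})$ is the identity matrix with its $(0,0)$ entry replaced by $\operatorname{diag}(g_{j,i},1)$.

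For a positive word $w$ in $m$ letters, abbreviate $w(g)=w(g_1,\dots,g_m)$ and $w(r_j)=w(r_{j,1},\dots,r_{j,m})\in1+I$. Then for any two such words,
$$w(r_j)-w'(r_j)\in J_f\quad\Longleftrightarrow\quad w(g)\text{ and }w'(g)\text{ have the same image in }G_{f(j)}.\tag{$**$}$$

Now let $\mathscr X_0\subseteq\bigcup_{j\in\mathbb N}\mathscr Y_j$ with every $\mathscr Y_j\subseteq\mathscr X$ compact. For some $j$, the set $\{f(j)\mid J_f\in\mathscr Y_j\}$ is unbounded. Otherwise we could choose $f$ with $f(j)$ above this set for every $j$, and $J_f$ would lie in no $\mathscr Y_j$.

Fix such a $j$. By compactness, there are $f_n$ with $f_n(j)\to\infty$ such that $J_{f_n}$ converges to some $J\in\mathscr Y_j$. Taking the limit in $(**)$ shows that $w(r_j)-w'(r_j)\in J$ if and only if $w(g)=w'(g)$ in $G$. So $g_i\mapsto r_{j,i}+J$ defines an injective homomorphism of monoids from $G$ to $R/J$, whose values are necessarily units. ∎

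We pass from rings to groups using the group $\mathrm{EL}_3$ generated by the elementary $3\times3$ matrices.

**Fact 4.1.2** ([EJ]). *For every finitely generated unital ring $R$, the group $\mathrm{EL}_3(R)$ has property (T).*

**Notation 4.1.3.** For the rest of Section 4, put
$$\Gamma=\mathrm{EL}_3(R),\qquad\Lambda=\mathrm{EL}_3(\mathbb F_2[t^{\pm1}]).$$
For $J\in\mathscr X$, let $N_J=\Gamma\cap(1+M_3(J))$, so that $\Gamma/N_J=\mathrm{EL}_3(R/J)$. With $K=N_I$, we have $\Gamma=K\rtimes\Lambda$. Let $\mathscr N$ be the set of normal subgroups $N$ of $\Gamma$ such that $N\subseteq K$ and $K/N$ is locally finite.

The set $\mathscr N$ is closed under finite intersections. If $J\in\mathscr X_0$, then $N_J\in\mathscr N$, because $K/N_J\subseteq1+M_3(I/J)$.

**Theorem 4.1.4.** *Let $\mathcal C$ be a separable, possibly nonunital $C^*$-algebra in which $L(\Gamma/N)$ occurs for every $N\in\mathscr N$. Let $G$ be a finitely generated residually finite group, and let $H\subseteq[G,G]$ be a subgroup such that $L(H)$ is a factor. Then $L(H)$ occurs in $\mathcal C$.*

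*Proof.* Let $T$ be as in Theorem 3.2.1, and let $\tau_J$ be the indicator function of $N_J$. The map $J\mapsto\tau_J$ is continuous, since $\gamma\in N_J$ means that the nine entries of $\gamma-1$ lie in $J$. So $\{J\in\mathscr X\mid\tau_J\in T\}$ is $\sigma$-compact, and it contains $\mathscr X_0$ by assumption. By Lemma 4.1.1, it contains a $J$ such that $G$ embeds into the units of $R/J$.

By Whitehead's lemma, $\operatorname{diag}(g,g^{-1},1)$ and $\operatorname{diag}(h,1,h^{-1})$ lie in $\mathrm{EL}_3(R/J)$ for all $g,h\in G$. Their commutator is $\operatorname{diag}([g,h],1,1)$. Hence $[G,G]$, and with it $H$, embeds into $\Gamma/N_J$.

Since $\tau_J\in T$, a nonzero direct summand $P$ of $L(\Gamma/N_J)$ occurs in $\mathcal C$. The normal homomorphism $L(H)\to P$ is injective because $L(H)$ is a factor. As $P$ has a faithful normal tracial state, there is a normal conditional expectation from $P$ onto the image. Composing the two expectations proves the claim. ∎

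### 4.2. Weak exactness

We need a property that separates some $L(H)$ as above from all the $L(\Gamma/N)$. Recall that a group is ***exact*** if its reduced $C^*$-algebra is exact.

**Fact 4.2.1.**

1. *[KW1, KW2] Reduced crossed products by an exact group preserve short exact sequences. Amenable groups are exact, and exactness passes to subgroups and extensions.*
2. *[GHW] Linear groups over a field are exact.*
3. *[Osa] There is a finitely generated residually finite group $G_0$ that is not exact.*

In particular, $\Lambda$ is exact, and so is $\Gamma/N=(K/N)\rtimes\Lambda$ for every $N\in\mathscr N$.

From now on, put
$$G=G_0*G_0,\qquad H=[G_0,G_0]*[G_0,G_0]\subseteq[G,G].$$
The group $G$ is residually finite, being a free product of such groups [Gru]. By Fact 4.2.1(1), the group $[G_0,G_0]$ is not exact, and in particular it is infinite. So $H$ is not exact, and $L(H)$ is a factor because $H$ is a free product of two infinite groups. Thus Theorem 4.1.4 applies to $H$.

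A von Neumann algebra $W$ is ***weakly exact*** if the following holds for every closed ideal $\mathcal J$ of every $C^*$-algebra $\mathcal B$. Each representation of $W\otimes_{\min}\mathcal B$ that is normal on $W$ and vanishes on $W\otimes\mathcal J$ induces a min-continuous representation of the algebraic tensor product $W\odot(\mathcal B/\mathcal J)$.

**Fact 4.2.2** (Kirchberg and Ozawa; see [Oz07]). *A von Neumann algebra with a weakly dense exact $C^*$-subalgebra is weakly exact. A group is exact if and only if its von Neumann algebra is weakly exact.*

Weak exactness passes to retracts by normal cpu maps. Indeed, let $i\colon P\to W$ and $r\colon W\to P$ be such maps with $ri=\mathrm{id}$, and let $W$ be weakly exact. Let $\psi$ be a vector state of a representation of $P\otimes_{\min}\mathcal B$ as in the definition. The GNS representation of $\psi\circ(r\otimes\mathrm{id})$ is normal on $W$ and vanishes on $W\otimes\mathcal J$. So this state is min-continuous on $W\odot(\mathcal B/\mathcal J)$. Composing with $i\otimes\mathrm{id}$ shows that $\psi$ is min-continuous on $P\odot(\mathcal B/\mathcal J)$, as required.

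In particular, weak exactness passes to corners.

**Lemma 4.2.3.** *Let $\pi$ be a nondegenerate representation of a possibly nonunital $C^*$-algebra $\mathcal A$. Let $(z_i)$ be an increasing net of central projections of $\mathcal A^{**}$ such that every $z_i\mathcal A$ is exact and $\sup_i\pi(z_i)=1$. If a unital subfactor $P\subseteq\pi(\mathcal A)'$ is the range of a normal conditional expectation $E$, then $P$ is weakly exact.*

*Proof.* Each $\pi(z_i)$ is central in $\pi(\mathcal A)'$. So $E(\pi(z_i))$ is central in $P$, and hence is a scalar $\lambda_i$. By normality, $\lambda_i>0$ for some $i$. The maps $x\mapsto\pi(z_i)x$ and $\lambda_i^{-1}E$ exhibit $P$ as a retract of $\pi(z_i)\pi(\mathcal A)'$. The latter is the commutant of a representation of the exact algebra $\mathcal B=z_i\mathcal A$.

Every nondegenerate representation of $\mathcal B$ is contained in a multiple of the standard representation of $\mathcal B^{**}$. Its commutant is therefore a corner of $(\mathcal B^{\mathrm{op}})^{**}\,\overline\otimes\,\mathcal B(\mathcal H)$ for some Hilbert space $\mathcal H$. This von Neumann algebra is weakly exact, since the exact algebra $\mathcal B^{\mathrm{op}}\otimes\mathcal K(\mathcal H)$ is weakly dense in it. So its retract $P$ is weakly exact too. ∎

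**Corollary 4.2.4.** *No separable exact $C^*$-algebra contains all of the separable exact $C^*$-algebras $C^*_r(\Gamma/N)$, for $N\in\mathscr N$, as ranges of conditional expectations.*

*Proof.* Suppose that $\mathcal C$ does, and let $\mathcal B=C^*_r(\Gamma/N)\subseteq\mathcal C$. We have $L(\Gamma/N)=p\mathcal B^{**}$ for a central projection $p\in\mathcal B^{**}$. The bidual of the expectation restricts to a normal conditional expectation from $p\mathcal C^{**}p$ onto $p\mathcal B^{**}$.

By the standard form of $\mathcal C^{**}$, the corner $p\mathcal C^{**}p$ is anti-isomorphic to the commutant of a representation of $\mathcal C$. Group von Neumann algebras are isomorphic to their opposites, so $L(\Gamma/N)$ occurs in $\mathcal C$ for every $N\in\mathscr N$.

By Theorem 4.1.4, $L(H)$ occurs in $\mathcal C$. It is then weakly exact by Lemma 4.2.3 with $z_i=1$, contradicting Fact 4.2.2. ∎

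### 4.3. The example

Consider the separable $C^*$-algebra
$$\mathcal A=C^*(K)\rtimes_r\Lambda,$$
where $C^*(K)$ is the full group $C^*$-algebra. It is generated by a canonical unitary copy of $\Gamma$.

For $X\subseteq K$, let $z_X$ be the largest central projection of $\mathcal A^{**}$ with $xz_X=z_X$ for all $x\in X$. Lemma 2.2.1, applied to $\{x-1\mid x\in X\}$, shows that $z_X\in\mathcal A^\infty$. By definition, $z_X$ depends only on the normal closure of $X$ in $\Gamma$, and $z_{\bigcup_nX_n}=\inf_nz_{X_n}$.

**Lemma 4.3.1.** *For $N\in\mathscr N$, we have $z_N\mathcal A\cong C^*_r(\Gamma/N)$. In particular, $z_N\mathcal A$ is exact.*

*Proof.* The algebra $z_N\mathcal A$ is the quotient of $\mathcal A$ by the closed ideal generated by $\{x-1\mid x\in N\}$. This ideal is $\mathcal J\rtimes_r\Lambda$, where $\mathcal J$ is the kernel of $C^*(K)\to C^*(K/N)$. Since $\Lambda$ is exact and $K/N$ is amenable, the quotient is
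$$C^*(K/N)\rtimes_r\Lambda=C^*_r(K/N)\rtimes_r\Lambda=C^*_r(\Gamma/N).\qquad∎$$

Let $K_1,K_2,\dots$ enumerate the finitely generated subgroups of $K$. Each has only countably many subgroups of finite index. So we can define a central projection of $\mathcal A^\infty$ by
$$z=\inf_{n\ge1}\ \sup\,\{z_X\mid X\text{ is a subgroup of finite index in }K_n\}.$$
Our example is $\mathcal M=z\mathcal A^\infty$. Informally, it is the part of $\mathcal A^\infty$ on which $K$ acts through a locally finite quotient.

**Lemma 4.3.2.** *In $\mathcal A^{**}$, the projection $z$ is the supremum of the upward directed family $(z_N)_{N\in\mathscr N}$.*

*Proof.* The family is directed because $\mathscr N$ is closed under finite intersections. If $N\in\mathscr N$, then $N\cap K_n$ has finite index in $K_n$ for every $n$, and $z_N\le z_{N\cap K_n}$. Hence $z_N\le z$.

Conversely, let $\phi$ be a normal state with $\phi(z)=1$, and let $\varepsilon>0$. The suprema in the definition of $z$ are directed. So there are subgroups $X_n\subseteq K_n$ of finite index with $\phi(z_{X_n})\ge1-2^{-n}\varepsilon$. Let $N\subseteq K$ be the normal closure of $\bigcup_nX_n$ in $\Gamma$. Every $K_n$ has finite image in $K/N$, so $N\in\mathscr N$. Moreover,
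$$\phi(z_N)=\phi\big(\inf_nz_{X_n}\big)\ge1-\varepsilon.$$
Thus no normal state is supported on $z-\sup_Nz_N$. ∎

**Theorem 4.3.3.** *The countably presented $\sigma C^*$-algebra $\mathcal M$ has no topological model. More generally, $\mathcal M\oplus\mathcal B^\infty$ has no topological model for any separable exact $\mathcal B$. Moreover, $\mathcal M$ is not isomorphic to the Pedersen–Baire envelope of any $C^*$-algebra.*

*Proof.* We allow $\mathcal B=0$. Suppose that $\mathcal C$ is a topological model of
$$\mathcal M\oplus\mathcal B^\infty=(z\oplus1)(\mathcal A\oplus\mathcal B)^\infty.$$

Let $N\in\mathscr N$. By Lemma 4.3.1, the left regular representation of $\Gamma/N$ defines a representation $\pi$ of $\mathcal A$ with $\pi(z_N)=1$, and hence with $\pi(z)=1$. Its commutant is isomorphic to $L(\Gamma/N)$. So $L(\Gamma/N)$ occurs measurably in $\mathcal M\oplus\mathcal B^\infty$, and therefore occurs in $\mathcal C$.

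By Theorem 4.1.4, the factor $L(H)$ occurs in $\mathcal C$. So it occurs measurably in $\mathcal M\oplus\mathcal B^\infty$. By Lemmas 4.3.1 and 4.3.2, we can apply Lemma 4.2.3 to $\mathcal A\oplus\mathcal B$ and the projections $z_N\oplus1$. It follows that $L(H)$ is weakly exact. This contradicts Fact 4.2.2, since $H$ is not exact.

Finally, if $\mathcal M\cong\mathcal C^\infty$, then $\mathcal C$ is separable by Lemma 2.2.4, and is therefore a topological model of $\mathcal M$. We have just excluded this. ∎

**Remark 4.3.4.** No single state detects the obstruction. By the proof of Lemma 4.3.2, every $\sigma$-normal state of $\mathcal M$ is concentrated, up to any $\varepsilon>0$, on a summand $z_N\mathcal A^\infty$. This summand has the exact topological model $C^*_r(\Gamma/N)$. The failure appears only when all states are considered together, as they must be in a theory of measurable spaces without a reference measure.

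## 5. A Baire measurable space without a Stone model

We now turn to commutative envelopes, without a separability assumption.

### 5.1. The space

Let $Q=[0,1]^{\mathbb N}$ be the Hilbert cube, with a countable base $(U_n)_{n\in\mathbb N}$. Let $Z=(\omega_2\times Q)\cup\{\infty\}$ be the one-point compactification of the disjoint union of $\aleph_2$ copies of $Q$. Define
$$X=\big\{(p,y)\in Z\times\{0,1\}^{\omega_1\times\mathbb N}\ \big|\ \text{if }p=(\alpha,q)\text{ and }y(\beta,n)=1,\text{ then }q\notin U_n\big\}.$$
This is a closed subspace of the product, so it is compact Hausdorff.

Consider the index set $\Omega=\omega_2\sqcup(\omega_1\times\mathbb N)$. For $J\subseteq\Omega$, define a continuous retraction $r_J\colon X\to X$ as follows. It replaces $p=(\alpha,q)$ by $\infty$ if $\alpha\notin J$, and it replaces $y(\beta,n)$ by $0$ if $(\beta,n)\notin J$. Put $X_J=r_J(X)$. This space is metrizable when $J$ is countable.

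Call $V\subseteq X$ ***$J$-saturated*** if $r_J^{-1}(V)=V$. Since $r_Jr_{J'}=r_{J\cap J'}$, saturation is preserved when $J$ is enlarged.

The continuous functions $f$ that satisfy $f=fr_J$ for some countable $J$ form a closed unital $*$-subalgebra of $C(X)$ that separates points. By the Stone–Weierstrass theorem, every continuous function has this property. Hence every Baire set is $J$-saturated for some countable $J$.

### 5.2. Excluding zero-dimensional topologies

**Theorem 5.2.1.** *The space $X$ is not Baire isomorphic to any Stone space. Equivalently, its Baire $\sigma$-algebra is not the Baire envelope of any Boolean algebra.*

The two formulations agree because Baire measurable spaces are sober, so that isomorphisms of their $\sigma$-algebras are induced by bijections [FL, Sections 2.2 and 2.3].

*Proof.* Suppose that $\mathcal T$ is a zero-dimensional compact Hausdorff topology on $X$ with the same Baire sets. Then the $\mathcal T$-clopen sets generate the Baire $\sigma$-algebra.

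For $J\subseteq\Omega$, let $\mathcal T_J$ be the topology on $X_J$ generated by the sets $V\cap X_J$, where $V$ is $\mathcal T$-clopen and $J$-saturated. Then $r_J\colon(X,\mathcal T)\to(X_J,\mathcal T_J)$ is continuous, so $\mathcal T_J$ is compact.

Call $J$ ***stable*** if $\mathcal T_J$ is Hausdorff. This means that the $J$-saturated $\mathcal T$-clopen sets separate any two points with different images under $r_J$. A union of stable sets is stable, since two points distinguished by $r_{\bigcup_iJ_i}$ are distinguished by some $r_{J_i}$.

We claim that every countable $J_0$ is contained in a countable stable set $J$ with $\mathcal T_J$ metrizable. Given a countable $J_k$, countably many Baire sets separate the fibres of $r_{J_k}$, because $X_{J_k}$ is metrizable in its original topology. Each of these sets belongs to the $\sigma$-algebra generated by countably many $\mathcal T$-clopen sets. So countably many $\mathcal T$-clopen sets separate any two points in different fibres of $r_{J_k}$. These sets are all $J_{k+1}$-saturated for some countable $J_{k+1}\supseteq J_k$. For $J=\bigcup_kJ_k$, countably many $\mathcal T_J$-clopen sets then separate the points of $X_J$, which proves the claim.

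Using the claim, make the following choices in order:

- a stable set $B\supseteq\omega_1\times\mathbb N$ of cardinality $\aleph_1$;
- a countable stable set $A$, with $\mathcal T_A$ metrizable, such that $F=(A\cap\omega_2)\setminus B$ is nonempty;
- an ordinal $\beta<\omega_1$ such that $\{\beta\}\times\mathbb N$ is disjoint from $A$.

Let $y_n$ be the indicator function of $\{(\beta,n)\}$. Since $B$ is stable, the fibres of $r_B$ over $(\infty,0)$ and over $(\infty,y_n)$ are $\mathcal T$-compact. By the definition of $X$, their images under $r_A$ are
$$\big(\{\infty\}\cup(F\times Q)\big)\times\{0\}\qquad\text{and}\qquad\big(\{\infty\}\cup(F\times(Q\setminus U_n))\big)\times\{0\},$$
respectively. These sets are therefore $\mathcal T_A$-compact.

Equip $Y=F\times Q$, identified with $(F\times Q)\times\{0\}$, with the topology induced by $\mathcal T_A$. Compactness of the first set shows that $Y$ is a zero-dimensional, locally compact, separable metrizable space. Compactness of the second shows that every $F\times U_n$ is open in $Y$. So the projection $h\colon Y\to Q$ is continuous for the usual topology of $Q$. Its fibres are nonempty and countable.

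Each fibre of $h$ is locally compact, so it has an isolated point by the Baire category theorem. Hence $Q$ is covered by the sets
$$Q_V=\{q\in Q\mid h^{-1}(q)\cap V\text{ has exactly one point}\},$$
where $V$ ranges over the countably many compact open subsets of $Y$.

The map $h|_V$ is closed. Its restriction to the preimage of $Q_V$ is therefore a closed continuous bijection onto $Q_V$, and so $Q_V$ is zero-dimensional. This contradicts Hurewicz's theorem that the Hilbert cube is not a countable union of zero-dimensional subspaces [Eng, Section 1.8]. ∎
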